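\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Extending one-forms on $F$-pure singularities]
{Extending one-forms on $F$-pure singularities in odd characteristic}
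\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that reflexive one-forms on a normal $F$-pure local complete
intersection of odd characteristic extend with logarithmic poles to every
birational model. The same holds for $F$-pure complete intersections in a
strongly $F$-regular variety, and for forms of every degree on normal $F$-pure
threefolds. These statements fail in characteristic two. The reflexive Cartier
operator need not be surjective on these singularities, and we use instead the
Cartier operator of an extended Rees algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal variety $X$ over a perfect field satisfies the \emph{logarithmic
extension theorem for $i$-forms} if
\[
f_*\Omega^{[i]}_Y(\log E)=\Omega^{[i]}_X
\]
whenever $f\colon Y\to X$ is proper and birational, $Y$ is normal, and $E$ is
the reduced exceptional divisor. In characteristic zero this holds for log
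canonical varieties \cite{GKKP}. In characteristic $p$ it fails for some
rational double points \cite{Gra}, so one asks for it under hypotheses on the
Frobenius map.

Kawakami and Sato proved it for one-forms on strongly $F$-regular varieties
\cite[Theorem A]{KS}. Kawakami extended this to $F$-rational varieties that are
$F$-pure in codimension two, and to isolated $F$-injective singularities
\cite[Theorem B and Corollary 5.3]{Kaw3}. All these proofs show that the
reflexive Cartier operator is surjective. They do not reach the typical
$F$-pure singularities with a locus of cusps or simple elliptic points in
codimension two. Our main theorem allows such loci, in any dimension.

\begin{theo}\label{A}
Let $X$ be a normal variety over a perfect field of characteristic $p>2$.
Suppose that $X$ is locally an intersection $D_1\cap\dots\cap D_c$ of
codimension $c\ge0$ in a strongly $F$-regular variety $P$, where the $D_i$ are
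effective Cartier divisors and $(P,D_1+\dots+D_c)$ is $F$-pure. Then $X$
satisfies the logarithmic extension theorem for one-forms.

In particular, this holds for every normal $F$-pure local complete intersection
of odd characteristic.
\end{theo}

The case $c=0$ is \cite[Theorem A]{KS} for odd $p$. No resolution of $X$ is
assumed to exist.

\subsection{$F$-pure threefolds}
One-forms extend on $\Q$-Gorenstein $F$-pure threefolds when $p>5$
\cite[Theorem C]{Kaw2}, and there is an $F$-pure threefold with $p=2$ on which
they do not \cite[Theorem D]{Kaw3}. Characteristics three and five are left
open in \cite[Section 1.3]{Kaw3}. We settle them, with no assumption on $K_X$.

\begin{theo}\label{B}
A normal $F$-pure threefold over a perfect field of characteristic $p>2$
satisfies the logarithmic extension theorem for forms of every degree.
\end{theo}

\subsection{Limits of the results}
The next theorem shows that the bound on $p$ is optimal, and that Theorems
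\ref{A} and \ref{B} cannot be deduced from the Cartier operator of $X$ being
surjective.

\begin{theo}\label{C}
\begin{enumerate}
\item For $p=2$, the logarithmic extension theorem for one-forms fails on a
normal $F$-pure hypersurface of dimension three.
\item For every $p>2$, there is a normal $F$-pure hypersurface of dimension
three whose first reflexive Cartier operator is not surjective.
\end{enumerate}
\end{theo}

The failure for $F$-pure threefolds with $p=2$ is due to \cite{Kaw3}. We verify
(1) only to exhibit a hypersurface.

We have not proved the extension theorem for all normal Cohen--Macaulay
$F$-pure varieties of odd characteristic. We prove it for them in codimension
three (Proposition \ref{prop:dim3}), and Theorem \ref{thm:key} reduces the
general case to the finite generation of a Rees algebra.

\subsection{Strategy of proofs}
The starting point is the case of a point of codimension two, whose residue
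field is usually imperfect.

\begin{theo}\label{D}
Let $R$ be a two-dimensional normal $F$-pure local domain, essentially of
finite type over a perfect field of characteristic $p>2$. Then $R$ satisfies
the logarithmic extension theorem for one-forms.
\end{theo}

For $p>5$ this follows from \cite[Theorem D]{KS}. Our proof for all odd $p$
uses Kawakami's theorem on forms of degree $\dim X-1$.

At a rational singularity of codimension two, Theorem \ref{D} makes the Cartier
operator surjective. Over each non-rational point of codimension two we find
divisors that are compatible with the Frobenius splitting. They define a
filtration of $\sO_X$ whose extended Rees algebra $T$ is again $F$-split. If
$T$ is finitely generated, then its Cartier operator is surjective away from
the irrelevant locus, and this is enough to extend one-forms on $X$ (Section
\ref{sec:ext}). In the situation of Theorem \ref{A} we lift the filtration to
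$P$, and prove finite generation there by counting Frobenius splittings
(Section \ref{sec:fg}). For Theorem \ref{B} we use a dlt modification.

\section{Preliminaries}

\subsection{Notation and terminology}
We fix a perfect field $k$ of characteristic $p>0$ and take all differentials
over $k$. The rings $R$ and $P$ are normal domains essentially of finite type
over $k$. Results on varieties are applied to such rings by spreading out.

Let $v$ be a divisorial valuation of a function field $K/k$. The forms
$\dlog f$, $f\in K^\times$, span an $\sO_v$-lattice $L_v\subset\Omega^1_K$. It
is the stalk of $\Omega^1(\log E)$ at the divisor $E$ corresponding to $v$. For
$\omega\in\Omega^1_K$, let $v(\omega)$ be the least value of its coordinates in
a basis of $L_v$. The logarithmic extension theorem for one-forms on $R$ says
that $v(\omega)\ge0$ for all $\omega\in\Omega_R^{[1]}$ and all divisorial $v$
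with $v(R)\ge0$.

For $\lambda\in\Q$, the \emph{Gauss extension} of $v$ to $K(t)$ with
$\tilde v(t)=-\lambda$ is given by
$\tilde v(\sum f_nt^n)=\min(v(f_n)-n\lambda)$. It is again divisorial, and
$L_{\tilde v}=\sO_{\tilde v}L_v\oplus\sO_{\tilde v}\dlog t$. Hence
$\tilde v(\omega)=v(\omega)$ for $\omega\in\Omega^1_K$.

\subsection{$F$-splitting}
A \emph{splitting} of $R$ is an additive map $\varphi\colon R\to R$ with
$\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. One exists if and only if $R$
is $F$-pure. We extend $\varphi$ to the fraction field. It determines an
effective $\Q$-divisor $\Delta_\varphi$ with $K_R+\Delta_\varphi\sim_\Q0$, and
$(R,\Delta_\varphi)$ is log canonical \cite{HW}. A prime divisor $E$ over $R$
is \emph{compatible} with $\varphi$ if $\varphi$ preserves its valuation ring
and the maximal ideal of that ring. This happens exactly when $E$ has log
discrepancy zero for $(R,\Delta_\varphi)$, and then
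$\ord_E\varphi(f)\ge\ord_E(f)/p$.

\begin{defn}
A \emph{filtration} of $R$ is a decreasing sequence of nonzero ideals
$(\fa_n)_{n\in\Z}$ with $\fa_0=R$ and $\fa_m\fa_n\subset\fa_{m+n}$. Its
\emph{Rees algebra} is $T=\bigoplus_{n\in\Z}\fa_nt^n$, and we write
$u=t^{-1}\in T$. The filtration is \emph{finitely generated} if the $R$-algebra
$T$ is. It is \emph{compatible} with $\varphi$ if
$\varphi(\fa_n)\subset\fa_{\lceil n/p\rceil}$ for all $n$.
\end{defn}

\begin{lem}\label{lem:rees}
The Rees algebra $T$ of a compatible filtration is normal and has a graded
splitting, and $T/uT$ is reduced. For $q=p^e$ and $0\le N<q$, the map
$T\to T^{1/q}$, $1\mapsto u^{N/q}$, splits.
\end{lem}

\begin{proof}
Set $\varphi(ft^n)=\varphi(f)t^{n/p}$ if $p\mid n$, and $\varphi(ft^n)=0$
otherwise. Compatibility gives $\varphi(T)\subset T$ and
$\varphi(uT)\subset uT$, so $T/uT$ is reduced. The map
$g\mapsto u^{-1}\varphi^e(u^{q-N}g)$ sends $T$ to $T$ and $u^N$ to $1$.
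Finally, $T[1/u]=R[t^{\pm1}]$ is normal. If $g\in T$ and $g/u^m$ is integral
over $T$ with $m>0$, then $g$ is nilpotent modulo $u$, so $g\in uT$. Thus $T$
is normal.
\end{proof}

\begin{lem}\label{lem:model}
Let $\rho\colon Y\to\Spec R$ be projective and birational with $Y$ normal. Let
$H=\sum h_iE_i$, with $h_i>0$, be a Cartier divisor such that $-H$ is
$\rho$-ample and every $E_i$ is compatible with $\varphi$. Then $R$ has a
finitely generated compatible filtration with $V(\fa_1)=\rho(H)$.
\end{lem}

\begin{proof}
Let $h$ be a common multiple of the $h_i$, and let $\fa_n$ consist of the
$f\in R$ with $(h/h_i)\ord_{E_i}f\ge n$ for all $i$. These valuations take
integer values, so the filtration is compatible. It is finitely generated
because $\fa_n=H^0(Y,\sO_Y(\lfloor-nH/h\rfloor))$ for $n\ge0$.
\end{proof}

\subsection{Cartier operator}
Let $X$ be a normal variety. Pushing forward from the smooth locus gives the
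reflexive sheaf $Z\Omega_X^{[i]}\subset F_*\Omega_X^{[i]}$ of closed forms and
the \emph{reflexive Cartier operator}
$C\colon Z\Omega^{[i]}_X\to\Omega^{[i]}_X$.

\begin{thm}\label{thm:known}
Let $X$ be a normal variety of dimension $d$ over $k$.
\begin{enumerate}
\item If $C$ is surjective in degree $i$, then $X$ satisfies the logarithmic
extension theorem for $i$-forms \cite[Theorem A]{Kaw1}.
\item If $X$ is strongly $F$-regular \cite[Theorem 3.5]{KS}, or just $F$-pure
and $F$-rational \cite[Theorem B]{Kaw3}, then $C$ is surjective in degree one.
\item If $X$ is $F$-pure, then $C$ is surjective in degrees $d-1$ and $d$
\cite[Theorem A]{Kaw3}.
\end{enumerate}
\end{thm}

From now on $C$ denotes the operator in degree one. If $X$ is $F$-pure, then
$\sB=F_*\sO_X/\sO_X$ is locally a summand of $F_*\sO_X$. It is therefore
reflexive, and we have an exact sequence
\begin{equation}\label{eq:C}
0\to\sB\to Z\Omega^{[1]}_X\xrightarrow{C}\Omega^{[1]}_X .
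\end{equation}
The following depth argument is the one used in \cite{Kaw1,KS}.

\begin{lem}\label{lem:depth}
Let $X$ be normal and $F$-pure. Suppose that $C$ is surjective at all points of
codimension two, and that $H^2_x(\sB)=0$ at all points $x$ of codimension at
least three. Then $C$ is surjective.
\end{lem}

\begin{proof}
A generic point $x$ of the support of $\operatorname{coker}C$ would have
codimension at least three. Reflexivity and \eqref{eq:C} give injections
$H^0_x(\operatorname{coker}C)\hookrightarrow H^1_x(\operatorname{im}C)
\hookrightarrow H^2_x(\sB)=0$, a contradiction.
\end{proof}

We also recall that $H^2_x(\sO_X)$ has finite length when $X$ is normal and $x$
has codimension at least three, by Grothendieck's finiteness theorem.

\section{Extending one-forms}\label{sec:ext}

Here we deduce Theorems \ref{A} and \ref{B} from the results of Sections
\ref{sec:fg} and \ref{sec:two}, which do not depend on this section.

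\begin{thm}\label{thm:key}
Assume $p>2$. Let $\varphi$ be a splitting of $R$, and let $(\fa_n)$ be a
finitely generated compatible filtration. Suppose that, outside $V(\fa_1)$,
\begin{enumerate}
\item every point of codimension two is a rational singularity, and
\item every point of codimension at least three has depth at least three or has
perfect residue field.
\end{enumerate}
Then $R$ satisfies the logarithmic extension theorem for one-forms.
\end{thm}

\begin{proof}
Let $T$ be the Rees algebra, and $T_+$ the ideal generated by its elements of
positive degree. Put $X=\Spec R$ and $W=\Spec T\setminus V(T_+)$. By Lemma
\ref{lem:rees}, $W$ is normal and $F$-split. We have
\begin{equation}\label{eq:open}
W\setminus V(u)=(X\setminus V(\fa_1))\times\mathbb G_m .
\end{equation}
Fix $\omega\in\Omega^{[1]}_R$.

\smallskip\noindent\textbf{Step 1}: \emph{$C$ is surjective on $W$.}

First let $x\in X\setminus V(\fa_1)$. If $x$ has codimension two, take a log
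resolution $(Y,E)$ of $\sO_{X,x}$. By (1) we have $H^1(Y,\sO_Y)=0$, hence
$H^1(Y,F_*\sO_Y/\sO_Y)=0$. So every section of $\Omega^1_Y(\log E)$ is the
image of a closed one under the Cartier operator. By Theorem \ref{D}, $C$ is
surjective at $x$ (cf.\ \cite[Proposition 4.4]{Kaw1}). If $x$ has larger
codimension, then (2) shows that $H^2_x(\sO_X)$ and
$H^2_x(F_*\sO_X)=H^2_x(\sO_X)\oplus H^2_x(\sB)$ have the same finite length, so
$H^2_x(\sB)=0$. By Lemma \ref{lem:depth}, $C$ is surjective on
$X\setminus V(\fa_1)$. Since $C(\dlog t)=\dlog t$, it is surjective on
\eqref{eq:open}.

Now let $z\in W\cap V(u)$. If $z$ has codimension two, then $\sO_{W,z}[1/u]$ is
regular and $1\mapsto u^{1/p}$ splits. Thus $\sO_{W,z}$ is strongly $F$-regular
\cite[Theorem 3.3]{HH}, and $C$ is surjective at $z$ by Theorem
\ref{thm:known}(2). If $z$ has larger codimension, then $u^{q-1}$ kills
$H^2_z(\sO_W)$ for large $q=p^e$, while $u^{q-1}F^e$ is injective on this
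module by Lemma \ref{lem:rees}. Therefore
\begin{equation}\label{eq:depth}
H^2_z(\sO_W)=0,
\end{equation}
and so $H^2_z(\sB)=0$. The proof of Lemma \ref{lem:depth} now shows that
$\operatorname{coker}C=0$ on $W$.

\smallskip\noindent\textbf{Step 2}: \emph{$u\omega$ is a section of
$\Omega^{[1]}_W$.}

Its poles lie in $V(u)$. The order along a component of $V(u)$ is the Gauss
extension of a divisorial valuation $w$ centered on $X$. If the center has
codimension at most two, then $w(\omega)\ge0$ by Theorem \ref{D}, and $u\omega$
is regular along that component.

Suppose that $u\omega$ has a pole, and localize $R$ at a generic point $x$ of
the image of its polar divisor. Then $\dim R\ge3$, and $u\omega$ is regular off
the fibre $\Gamma\subset W$ over $x$. Note that $\Gamma\subset V(u)$ by
\eqref{eq:open}. The form $u\omega$ defines a class of degree $-1$ in the
graded module $H^1_\Gamma(W,\Omega_W^{[1]})$. We obtain a contradiction by
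showing that this module is zero in negative degrees. The argument is a
descending induction by Frobenius, as in \cite{Har}.

We claim that
\begin{equation}\label{eq:serre}
H^1_\Gamma(\Omega_W^{[1]})_n=0\quad\text{and}\quad H^2_\Gamma(\sO_W)_n=0
\qquad\text{for }n\ll0 .
\end{equation}
Let $Y=\Proj T_{\ge0}$ with closed fibre $Y_x$, and choose $r>0$ such that
$\sO_Y(r)$ is ample and is generated by $T_r$. A graded coherent sheaf $\sF$ on
$W$ pushes forward to $\bigoplus\sF_n$ on $Y$, with $\sF_{n+r}=\sF_n(r)$, and
$H^i_\Gamma(\sF)_n=H^i_{Y_x}(\sF_n)$. By duality and Serre vanishing, the last
group is zero for $n\ll0$, provided that $H^i_y(\sF_n)=0$ for all $n$ and all
closed points $y\in Y$. This condition says that $H^i_z(\sF)=0$ for the
homogeneous prime $z$ over each such $y$. The point $z$ lies in $\Gamma$ and
has codimension $\dim\sO_{Y,y}=\dim R\ge3$. So \eqref{eq:serre} follows from
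reflexivity and \eqref{eq:depth}.

The graded splitting gives
\[
H^2_\Gamma(\sO_W)_{pn}=H^2_\Gamma(\sO_W)_n\oplus H^2_\Gamma(\sB)_n .
\]
By \eqref{eq:serre}, both summands vanish for every $n<0$. Step 1 and
\eqref{eq:C} then give, for $n<0$,
\[
H^1_\Gamma(\Omega_W^{[1]})_n\twoheadleftarrow
H^1_\Gamma(Z\Omega_W^{[1]})_n\hookrightarrow
H^1_\Gamma(\Omega_W^{[1]})_{pn}.
\]
The second map is injective because $F_*\Omega_W^{[1]}/Z\Omega_W^{[1]}$ is
torsion-free. Iterating and using \eqref{eq:serre}, we get
$H^1_\Gamma(\Omega_W^{[1]})_n=0$ for all $n<0$.

\smallskip\noindent\textbf{Step 3}: \emph{Conclusion.}

Let $v$ be a divisorial valuation centered on $X$. By finite generation,
$\psi=\min_{n>0}v(\fa_n)/n$ exists. The Gauss extension with
$\tilde v(t)=-\psi$ is nonnegative on $T$ and vanishes on some element of
positive degree. Hence it has a center on $W$. By Steps 1 and 2 and Theorem
\ref{thm:known}(1), $\tilde v(u\omega)\ge0$, that is, $v(\omega)\ge-\psi$.

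For each integer $l>0$, the filtration $(\fa_{\lceil n/l\rceil})_n$ satisfies
the same hypotheses, with $\psi/l$ in place of $\psi$. Thus
$v(\omega)\ge-\psi/l$ for all $l$, and $v(\omega)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The assertion is local. We may write $X=\Spec R$ with $R=P/I$, where $P$ now
denotes a strongly $F$-regular domain and $I=(g_1,\dots,g_c)$. We may also
assume that $P$ has a splitting $\varphi$ compatible with all components of
$\operatorname{div}(g_1\cdots g_c)$. This divisor is reduced, so $\varphi$
preserves the ideal generated by any product of distinct $g_i$. In particular
it induces a splitting of $R$. The ring $R$ is Cohen--Macaulay because $P$ is.

Let $\p_1,\dots,\p_r\subset P$ be the points of codimension two in $X$ at which
$X$ is not rational. There are finitely many, since they are generic points of
the singular locus. By Proposition \ref{prop:two} and Lemma \ref{lem:model},
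each $R_{\p_j}$ has a finitely generated compatible filtration whose first
ideal is primary to the maximal ideal. By Lemma \ref{lem:lift}, the same holds
for $P_{\p_j}$. Call these filtrations $(\fb^j_n)$ and put
$\fb_n=P\cap\bigcap_j\fb_n^j$. This filtration is compatible, and it is
finitely generated by Proposition \ref{prop:fg}. The filtration
$\fa_n=\fb_nR$ inherits both properties, and $V(\fa_1)$ contains every $\p_j$.
Theorem \ref{thm:key} applies.

For the last assertion, write $X$ locally as a complete intersection
$V(g_1,\dots,g_c)$ in a smooth variety $P$. By Fedder's criterion \cite{Fed},
$F$-purity of $X$ at a closed point $\m$ means that
$(g_1\cdots g_c)^{p-1}\notin\m^{[p]}$. This is also the condition for
$(P,\sum\operatorname{div}g_i)$ to be $F$-pure at $\m$.
\end{proof}

\begin{prop}\label{prop:dim3}
Assume $p>2$, and let $R$ be local, $F$-pure and of dimension three. If $R$ is
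Cohen--Macaulay or has perfect residue field, then it satisfies the logarithmic
extension theorem for one-forms.
\end{prop}

\begin{proof}
Choose a splitting $\varphi$. As in the proof of \cite[Theorem A]{Kaw2}, we
apply \cite[Theorem 1]{KW} and \cite[Theorem 9]{Kol2}, which hold in every
characteristic, to the log canonical pair $(R,\Delta_\varphi)$. They give a
projective birational morphism $\rho\colon Y\to\Spec R$ whose reduced
exceptional divisor $E$ supports a $\rho$-ample divisor, such that
$(Y,\rho_*^{-1}\Delta_\varphi+E)$ is dlt and crepant to $(R,\Delta_\varphi)$.
The components of $E$ are thus compatible with $\varphi$, and Lemma
\ref{lem:model} gives a filtration with $V(\fa_1)=\rho(E)$. Outside this set
$\rho$ is an isomorphism, so the pair is dlt there. Two-dimensional dlt
singularities are rational \cite[Proposition 2.28]{Kol1}, and Theorem
\ref{thm:key} applies.
\end{proof}

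\begin{proof}[Proof of Theorem \ref{B}]
For one-forms, apply Proposition \ref{prop:dim3} at every closed point. Degrees
two and three are covered by Theorem \ref{thm:known}(1) and (3).
\end{proof}

\section{Compatible filtrations}\label{sec:fg}

\subsection{Lifting a filtration}

\begin{lem}\label{lem:lift}
Let $(P,\p)$ be local with a splitting $\varphi$, and let
$R=P/(g_1,\dots,g_c)$. Suppose that $\varphi$ preserves the ideal generated by
any product of distinct $g_i$. If $R$ has a finitely generated compatible
filtration $(\fa_n)$ with $V(\fa_1)=\{\p\}$, then so does $P$.
\end{lem}

\begin{proof}
Choose $y_1,\dots,y_m\in\p$ and weights $n_i\ge1$ such that each $\fa_n$ is
generated by the images of the monomials $y^\alpha$ of weight
$\operatorname{wt}\alpha=\sum\alpha_in_i\ge n$. Give every $g_i$ the weight
$N=(p-1)\sum n_i$. Let $\fb_n\subset P$ be generated by the monomials
$y^\alpha g^\beta$ of weight at least $n$. This filtration is finitely
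generated, and $V(\fb_1)=\{\p\}$.

Since $p$-th powers can be taken out of $\varphi$, compatibility amounts to
\[
\varphi(Py^\alpha g^\beta)\subset
\fb_{\lceil(\operatorname{wt}\alpha+N|\beta|)/p\rceil}
\]
when all exponents are less than $p$. In that case
$\operatorname{wt}\alpha\le N$. If $\beta=0$, the inclusion holds modulo
$(g_1,\dots,g_c)$, and this ideal lies in $\fb_N$. If $\beta$ has $j>0$ nonzero
entries, then the left side is divisible by the corresponding $j$ elements
$g_i$. So it lies in $\fb_{jN}$, and
$pjN\ge N+(p-1)jN\ge\operatorname{wt}\alpha+N|\beta|$.
\end{proof}

\subsection{Finite generation}
The next proof uses that, over a strongly $F$-regular ring, free summands make
up a positive proportion of the Frobenius pushforwards. For Noetherian rings
this is the positivity of the $F$-signature \cite{HL,AL}. Our ring is not yet
known to be Noetherian, so we construct the summands directly.

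\begin{prop}\label{prop:fg}
Let $P$ be strongly $F$-regular with a splitting $\varphi$, and let
$\p_1,\dots,\p_r$ be prime ideals. For each $j$, let $(\fb^j_n)$ be a finitely
generated compatible filtration of $P_{\p_j}$. Then the filtration
$\fb_n=P\cap\bigcap_j\fb^j_n$ is finitely generated.
\end{prop}

\begin{proof}
Let $T$ and $T^j$ be the Rees algebras, so that
$T=P[t^{\pm1}]\cap\bigcap_jT^j$. Let $L$ be the fraction field of $T$, and $D$
its transcendence degree over $k$. The letters $q$ and $Q$ denote powers of
$p$, and $T^{1/q}$ is graded by $\frac1q\Z$. Each $T^j$ is $F$-finite, and
$T^j[1/u]=P_{\p_j}[t^{\pm1}]$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] If an $L$-linear map $\theta\colon L^{1/q}\to L$ sends
$P[t^{\pm1}]^{1/q}$ into $P[t^{\pm1}]$, then $u^N\theta(T^{1/q})\subset T$ for
some $N$.
\end{enumerate}

\noindent\textbf{Step 1}: \emph{There is an integer $s$ with the following
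property. For all large $Q$ there is a $T$-linear map
$\Psi\colon T^{1/Q}\to T^{\oplus Q^D/s}$ whose components are homogeneous of
degrees in $[0,1)$, and each standard basis vector is the image of a
homogeneous element of degree in $(-1,0]$.}

Choose a separating transcendence basis $x_1,\dots,x_{D-1}\in P$ of the
fraction field of $P$, and put $x_D=u$. The monomials $x^{a/q}$, with
$0\le a_i<q$, form a basis of $L^{1/q}$ over $L$. Let $\partial_a$ be the dual
basis; these maps are homogeneous. By $F$-finiteness of $P$ and $(*)$, there is
a nonzero homogeneous $c_1\in T$ with $c_1T^{1/p}\subset T[x^{1/p}]$. We
iterate this inclusion and use $1+1/p+1/p^2+\dots\le2$. For $c=c_1^2$ and every
$q$, we get $cT^{1/q}\subset T[x^{1/q}]$, and hence
$c\,\partial_a(T^{1/q})\subset T$.

Since $P[t^{\pm1}]$ is strongly $F$-regular, $(*)$ gives a $T$-linear map that
sends a $p$-power root of $c$ to some $u^N$. Composing with Lemma
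\ref{lem:rees}, we find a $T$-linear map $\theta\colon T^{1/q_0}\to T$ with
$\theta(c^{1/q_0})=1$. After replacing $\theta$ by a homogeneous component, we
may assume it is homogeneous. For $Q=q_0q$ put
\[
\Psi_a=\theta\circ(c\,\partial_a)^{1/q_0}\colon
T^{1/Q}\to T^{1/q_0}\to T\qquad(0\le a_i<q).
\]
Then $\Psi_a(x^{b/Q})=\delta_{ab}$ for $0\le b_i<q$, and $x^{a/Q}$ has degree
$-a_D/Q\in(-1,0]$. This proves the assertion with $s=q_0^D$.

\smallskip\noindent\textbf{Step 2}: \emph{With $M=2s$, the ring $T$ is integral
over $T'=P[u,T_1,\dots,T_M]$.}

This implies the proposition, because $T'$ has fraction field $L$ and finite
normalization. Suppose that it fails. By the valuative criterion for integral
dependence, there is a discrete valuation $v$, nonnegative on $P$, with
\[
\psi:=\inf_{n>0}\frac{v(\fb_n)}n\ <\ \mu:=\min_{1\le m\le M}\frac{v(\fb_m)}m .
\]
By subadditivity, the infimum is also the limit. Choose a rational number
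$0\le\lambda\le\psi$ with $2s(\psi-\lambda)<\mu-\psi$. Extend $v$ to $L$ by the
Gauss extension with $v(t)=-\lambda$, and let $V\supset T$ be its discrete
valuation ring. Put
\[
\delta=\min_{1\le m\le M}v(T_m)\ge\mu-\psi>0,
\]
and take $\pi\in V$ with $v(\pi)=\delta$. Since $v(T_n)/n\to\psi-\lambda$, we
can fix a large $Q$ and an element $h\in T_Q$ with $v(h)<\delta Q/(2s)$. We
normalize the length of $V$-modules by $\ell(V/aV)=v(a)$.

Let $\Lambda\subset L^{1/Q}$ be the $V$-algebra generated by the homogeneous
elements of $T^{1/Q}$ of degree at most $M$. It is generated by finitely many
integral elements and contains the $x_i^{1/Q}$. So it is free of rank $Q^D$,
and $\bar\Lambda=\Lambda/\pi\Lambda$ has length $\delta Q^D$. The $L$-linear
extension of $\Psi$ induces a $V$-linear map
\[
\bar\Psi\colon\bar\Lambda\to(V/\pi V)^{\oplus Q^D/s}.
\]
For integers $a<b\le M$, let $\bar\Lambda(a,b]$ be the $V$-submodule spanned by
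the homogeneous elements of $T^{1/Q}$ of degree in $(a,b]$.

Let $1\le b\le M$. By Step 1, $\bar\Psi$ is surjective on $\bar\Lambda(-1,b]$.
It kills $\bar\Lambda(0,b]$, since each component of $\Psi$ sends an element of
degree in $(0,b]$ into one of $T_1,\dots,T_b$. Therefore
\begin{equation}\label{eq:gain}
\ell(\bar\Lambda(-1,b])\ge\ell(\bar\Lambda(0,b])+\delta Q^D/s .
\end{equation}
On the other hand, multiplication by $h^{1/Q}$, which has degree one, sends
$\bar\Lambda(-1,b-1]$ into $\bar\Lambda(0,b]$. Its determinant on $\Lambda$ is
$h^{Q^{D-1}}$. So its cokernel on $\bar\Lambda$, and hence also its kernel, has
length at most $Q^{D-1}v(h)<\delta Q^D/(2s)$. With \eqref{eq:gain} this gives
\[
\ell(\bar\Lambda(-1,b])>\ell(\bar\Lambda(-1,b-1])+\delta Q^D/(2s).
\]
Summing over $b=1,\dots,2s$, we get $\ell(\bar\Lambda)>\delta Q^D$, a
contradiction.
\end{proof}

\section{Logarithmic extension theorem in dimension two}\label{sec:two}

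In this section $(R,\m,\kappa)$ is a two-dimensional $F$-pure local ring. Let
$t_1,\dots,t_r\in R$ lift a separating transcendence basis of $\kappa/k$. Thus
$R$ is a local ring of a variety of dimension $r+2$.

\subsection{Separable resolutions}
We call a log resolution $(Y,E)$ of $R$ \emph{separable} if the components of
$E$ are smooth over $\kappa$ and their intersection points are separable over
$\kappa$.

\begin{lem}\label{lem:sep}
If $R$ has a separable log resolution, then it satisfies the logarithmic
extension theorem for one-forms.
\end{lem}

\begin{proof}
Separability implies that $dt_1,\dots,dt_r$ span a trivial subbundle of rank
$r$ in $\Omega^1_Y(\log E)|_{E_i}$, for each component $E_i$. Given
$\omega\in\Omega_R^{[1]}$, let $G$ be the smallest effective exceptional
divisor such that $\omega$ is a section of $\Omega^1_Y(\log E)(G)$.

Suppose $G\ne0$, and choose a component $E_i$ of $G$ with $G\cdot E_i<0$. By
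Theorem \ref{thm:known}(1) and (3), the form
$\omega\wedge dt_1\wedge\dots\wedge dt_r$ is logarithmic. It therefore vanishes
along $E_i$ as a section of $\Omega_Y^{r+1}(\log E)(G)$. Hence
$\omega|_{E_i}$, which is nonzero by the minimality of $G$, is a section of
$\sO_{E_i}(G)^{\oplus r}$. This contradicts $G\cdot E_i<0$. So $G=0$, and
$\omega$ is locally on $Y$ a combination of forms $\dlog f$ with regular
coefficients.
\end{proof}

\begin{prop}\label{prop:two}
One of the following holds.
\begin{enumerate}
\item $R$ is $F$-rational, and hence rational \cite{Smi}.
\item $R$ is a rational double point.
\item $R$ has a separable log resolution all of whose exceptional curves are
compatible with every splitting of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $R$ is not $F$-rational. We first show that it is Gorenstein.
Since $(R,\Delta_\varphi)$ is log canonical, $R$ is numerically log canonical.
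So $K_R$ is $\Q$-Cartier \cite[Theorem 4.13]{Tan}, and $R$ is log canonical.

The tight closure of zero in $H^2_\m(R)$ is nonzero, stable under Frobenius,
and of finite length. Frobenius is injective on it, so it is killed by $\m$.
Take a nonzero element $\eta$ of it. By local duality there is
$a\in R(K_R)$ with $a\eta\ne0$ in $H^2_\m(R(K_R))$. By $F$-purity,
$a^q\eta^q\ne0$ in $H^2_\m(R(qK_R))$ for all $q=p^e$. As $\m\eta^q=0$, we get
$a^q\notin\m R(qK_R)$. If $a$ were not a generator and $nK_R$ were Cartier,
then $a^n\in\m R(nK_R)$, which contradicts this for $q\ge n$. Thus $K_R$ is
Cartier.

On the minimal resolution $Y$, write $K_Y+G\sim0$ with $G$ exceptional. The
coefficients of $G$ are $0$ or $1$. As $-G$ is nef and the exceptional curve
$E$ is connected, $G=0$ or $G=E$. The first case gives (2).

In the second case, log canonicity shows that every singular point of $E$ has
multiplicity two. Blowing up such a point preserves the relation $K_Y+E\sim0$.
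So we may assume that $(Y,E)$ is a log resolution with $K_Y+E\sim0$. The
components of $E$ have log discrepancy zero for $R$, hence for every
$(R,\Delta_\varphi)$. They are therefore compatible with every splitting, and
$E$ is $F$-split.

It remains to prove separability. We have $H^1(\sO_Y(-E))=H^1(\omega_Y)=0$ by
\cite[Theorem 10.4]{Kol1}, so $H^0(\sO_E)=\kappa$. Also
$\omega_E\cong\sO_E$. By duality, such a curve is $F$-split if and only if
Frobenius is nonzero on the one-dimensional space $H^1(\sO_E)$. This condition
is preserved by field extensions. Hence $E_{\bar\kappa}$ is $F$-split, and so
it is reduced and seminormal \cite[Section 1.2]{BK}. Its singularities are
planar, so they are nodes. A regular point of $E$ is geometrically unibranch,
and is therefore smooth. Where two components of $E$ meet, the geometric
branches are smooth and transversal, so the intersection point is separable.
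\end{proof}

\subsection{Proof of Theorem \ref{D}}
Case (1) of Proposition \ref{prop:two} is covered by Theorem \ref{thm:known},
and case (3) by Lemma \ref{lem:sep}. So let $R$ be a rational double point.

The assertion is \'etale local. We may therefore assume that the exceptional
curves $E_i$ of the minimal resolution are geometrically irreducible. Then
$d_i=\dim_\kappa H^0(\sO_{E_i})$ is a power of $p$. In Lipman's classification
\cite[\S24]{Lip} we have $d_i\le3$, and the value $3$ occurs only for the
diagram $G_2$. If all $d_i=1$, then the $E_i$ are geometrically irreducible
integral conics that meet transversally at rational points. They are smooth
because $p\neq2$, and Lemma \ref{lem:sep} applies.

There remains the diagram $G_2$ with $p=3$. It has two curves, with $d_1=1$ and
$d_2=3$, and its fundamental cycle is $2E_1+E_2$. The blow-up $Y_1$ of $\m$ is
normal, with exceptional fibre $2E_1$. It has a single singular point, whose
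residue field $H^0(\sO_{E_2})$ is purely inseparable of degree three. The
tangent cone is thus a double plane, and the completion of $R$ is
$\kappa[[x,y,z]]/(z^2-f(x,y))$, where $f$ has order three. The zeros of the
cubic part of $f$ are the singular points of $Y_1$, so
\[
f=ax^3+by^3+(\text{higher terms}),\qquad b/a\notin\kappa^3 .
\]
We compute in the completion, with the $t_j$ replaced by their representatives
in the coefficient field. By Fedder's criterion $f\notin(x^3,y^3)$, so the
coefficient $e$ of $x^2y^2$ in $f$ is nonzero.

Let $J$ be the ideal generated by the coefficients of $d(z^2-f)$ in the basis
$dx,dy,dz,dt_j$. It contains $z$, and hence $f$. The cubic parts of $f$ and of
the $\partial f/\partial t_j$ span $x^3$ and $y^3$, because $d(b/a)\ne0$.
Modulo these, the cubic parts of $\partial f/\partial x$ and
$\partial f/\partial y$ are $2exy^2$ and $2ex^2y$. By Nakayama's lemma,
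$J\supset(z)+(x,y)^3$.

The presentation $0\to R\to R^{r+3}\to\Omega^1_R\to0$ identifies
$\Omega_R^{[1]}/\Omega_R^1$ with the submodule of $H^2_\m(R)$ killed by $J$.
Every element of this submodule has the form
\[
\eta=z\sum_{i,j\ge1,\ i+j\le4}c_{ij}x^{-i}y^{-j},\qquad c_{ij}\in\kappa .
\]
To find the corresponding reflexive form, expand the coefficients of
$\eta\,d(z^2-f)$ in monomials $z^\epsilon x^iy^j$ with $\epsilon\in\{0,1\}$,
and keep the terms with $j\ge0$. Give $x,y,z$ the weights $2,2,3$, which are
their orders along $E_1$. Give $dx,dy,dz$ the same weights, and $dt_j$ weight
zero. Then $\eta$ has weight at least $-5$, and $d(z^2-f)$ has weight at least
$6$. So our form has positive order with respect to the logarithmic lattice of
$E_1$, and is regular along $E_1$.

Hence every reflexive one-form on $R$ is a reflexive one-form on $Y_1$. In the
chart with coordinates $x$, $y_1=y/x$, $z_1=z/x$, the singular point of $Y_1$
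has equation $z_1^2=x(a+by_1^3)+x^2(\cdots)$, where $x$, $a+by_1^3$, $z_1$ are
regular parameters. This is an ordinary double point, which is strongly
$F$-regular. Theorem \ref{thm:known}(1) and (2) finish the proof. \qed

\section{Examples}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $p=2$, and consider the hypersurface
\[
g=z^2+xyz+y^3+tx^2=0
\]
in $\mathbb A^4$. It is smooth outside the line $x=y=z=0$, so it is normal. It
is $F$-pure by Fedder's criterion, because of the monomial $xyz$. Multiplying
$dg=0$ by $z/(xy^3)+1/(x^2y)$ gives
\begin{align*}
\omega&:=d\Bigl(\frac zx\Bigr)+y\dlog x+\frac{y^2}{x^2}\dlog y\\
&\phantom{:}=\Bigl(\frac{xz}{y^3}+\frac1y\Bigr)dt
+\Bigl(\frac{tx}{y^2}+\frac zy\Bigr)dx+\frac{z^2}{y^3}\,dy+\frac z{y^2}\,dz .
\end{align*}
So $\omega$ is regular wherever $x\neq0$ or $y\ne0$, and is a reflexive form.
The function field is $k(x,y,z)$. The monomial valuation $v$ with
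$v(x)=v(z)=3$ and $v(y)=2$ has $v(t)=0$, so it is centered on the hypersurface.
The first expression gives $v(\omega)=-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Put $a=t$ and $b=t+1$, and consider
\[
xyz+ax^p+by^p+z^p=0,\qquad ab\ne0 .
\]
This hypersurface is $F$-pure by Fedder's criterion. It is smooth over the
$t$-line outside $x=y=z=0$, so it is normal. Let $R$ be its local ring at the
generic point of that line. Let $\alpha,\beta,\gamma$ be the quotients of
$x^p,y^p,z^p$ by $xyz$. Then
\[
1+a\alpha+b\beta+\gamma=0,\qquad \dlog(xyz)+(\alpha+\beta)\,dt=0 .
\]
Thus $\dlog x+\beta\,dt$ is regular along $x=0$, and $\dlog y+\alpha\,dt$ is
regular along $y=0$. It follows that
\[
\omega=b\dlog x+a\dlog y-\gamma\,dt
=b(\dlog x+\beta\,dt)+a(\dlog y+\alpha\,dt)+dt
\]
belongs to $\Omega^{[1]}_R$.

Suppose that $\omega=C(\eta)$ with $\eta\in\Omega_R^{[1]}$ closed. The
commuting derivations $\xi_1=x\partial_x-z\partial_z$ and
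$\xi_2=y\partial_y-z\partial_z$ of $R$ satisfy $\xi_i^p=\xi_i$, so they
decompose forms into weight spaces. Closed forms of nonzero weight are exact,
so we may assume that $\eta$ has weight zero. By Cartan's formula each
$\eta(\xi_i)$ is then a $p$-th power. Comparing with $\omega$ gives
$\eta=b^p\dlog x+a^p\dlog y+h_0\,dt$. Hence
\[
\eta-a^{p-1}\omega=e\dlog x+h\,dt,\qquad e=b(b^{p-1}-a^{p-1})\in R^\times .
\]
This form is regular in codimension one. So $h$ has no pole except along $x=0$,
where $h-e\beta$ is regular. Then $xh\in R$ restricts to $ey^{p-1}/z$ on $x=0$,
which gives $y^{p-1}\in(x,z)R$. This is impossible, as
$R/(x,z)=k(t)[y]/(y^p)$.
\end{proof}

\end{document}
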